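\documentclass[12pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}

\title{Model spaces and the Fermat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We answer Dyakonov's question of whether Fermat's Last Theorem holds in the model spaces $K^p_\theta$. It does not: there is a single Blaschke product $\theta$ such that $f^n+g^n=h^n$ has a non-trivial solution in $K_\theta^\infty$ for every $n\geq 3$. Its boundary spectrum can be any prescribed closed set of positive measure, and can also have measure zero. In the other direction, if the boundary spectrum has Hausdorff dimension less than $1$ then only finitely many exponents admit non-trivial solutions, and if the dimension is less than an absolute constant then no exponent $n\geq4$ does. Our starting point is that the existence of a Toeplitz kernel containing several given functions depends only on their ratios.
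\end{abstract}

\section{Introduction}
This paper concerns the Fermat equation
\begin{equation}\label{fermat}
f^n+g^n=h^n,\qquad n\geq 3,
\end{equation}
when the unknowns are taken from a model space. A solution is \textit{trivial} if $f,g,h$ are constant multiples of one function. We ask whether a model space can contain a non-trivial solution, and how the answer depends on the exponent and on the inner function.

For an inner function $\theta$ and $1\leq p\leq\infty$ the model space is
$$K^p_\theta=\{f\in H^p:\overline{z}\theta\overline{f}\in H^p\},$$
where the products are taken on the unit circle $\T$. When $1<p<\infty$ this is the kernel of the Toeplitz operator $T_{\overline\theta}$, and these spaces are the proper closed invariant subspaces of the backward shift. The \textit{boundary spectrum} $\sigma(\theta)$ is the set of points of $\T$ across which $\theta$ has no analytic continuation. We refer to \cite{CR,Garnett} for background.

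In $H^p$ itself \eqref{fermat} is easily solved, for instance by $f=z/2$, $g=(1-f^n)^{1/n}$, $h=1$. It has only trivial solutions in rational functions, and hence in finite-dimensional model spaces. Functions meromorphic in the plane give non-trivial solutions for $n=3$ but not for $n\geq4$; see \cite{Baker,Gross}. In \cite{Dyakonov} Dyakonov asked whether Fermat's Last Theorem extends to the spaces $K^p_\theta$. One can ask this for all $n\geq3$ or, more modestly, for all $n$ which are large in terms of $\theta$. The closest work known to us is that of Garcia \cite{Garcia}, on boundary spectra of capacity zero. By a theorem of Nishino \cite{Nishino}, closed sets of logarithmic capacity zero are removable for holomorphic maps into a compact Riemann surface of genus at least $2$, so such spectra allow only trivial solutions when $n\geq4$. We know of no earlier counterexample with $n\geq4$, and no earlier positive result for spectra of positive dimension.

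Our approach comes from O'Loughlin's study of minimal Toeplitz kernels. Theorem 4.8 and Corollary 4.9 of \cite{OL} show that two functions lie in a common proper Toeplitz kernel exactly when their ratio, with the inner denominator removed, is non-cyclic for the backward shift on the Smirnov class $N^+$. The method there is to divide by a majorant, to clear inner denominators in $N^+$, and to return to the Hardy space through $N^+\cap L^p=H^p$. As \eqref{fermat} is homogeneous, a criterion involving only ratios is just what it needs. In section 2 we prove a version for model spaces which keeps track of the boundary spectrum. This turns Dyakonov's question into a search for pseudocontinuable points on the Fermat curve.

In section 3 we find such points, using the classical uniformisation of a bordered Riemann surface. Theorem \ref{all} gives one model space in which \eqref{fermat} is solvable for all $n$, so both forms of the question have a negative answer. The boundary spectrum may be any closed set of positive measure, or a suitable set of measure zero. For each single $n$ it may have Hausdorff dimension less than $1$.

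Sections 4 and 5 show that these examples are of the right size. Let $d_n$ be the infimum of $\dim\sigma(\theta)$ over all $\theta$ for which $K^1_\theta$ contains a non-trivial solution of \eqref{fermat}. In section 4 we prove that $1-d_n=O(\log\log n/\log n)$, by perturbing the proof of Painlev\'e's theorem. In section 5 we prove that $d_n>0$ for every $n\geq4$, using the idea behind the Milnor--Wood inequality \cite{Milnor,Wood}. Sets of capacity zero have dimension zero, so this contains the case mentioned above. The results are collected in Theorem \ref{final}.

\subsection{Notations and convention}
\begin{itemize}
\item $\D$ is the unit disc, $\Ch$ is the Riemann sphere and $m$ is normalised Lebesgue measure on $\T$.
\item $N$ is the field of meromorphic functions of bounded type in $\D$, that is, quotients of $H^\infty$ functions. These are identified with their boundary values.
\item $C_n=\{[X_0:X_1:X_2]\in\mathbb{P}^2:X_0^n+X_1^n=X_2^n\}$ is the Fermat curve. It is a compact Riemann surface of genus $(n-1)(n-2)/2$.
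\item $\cK(\theta)=\{f\in H^\infty:\theta\overline f\in H^\infty\}$. Thus $K^\infty_\theta\subseteq\cK(\theta)=K^\infty_{z\theta}$.
\item $\dim$ is Hausdorff dimension, $\mathcal{H}^s$ is Hausdorff measure, and $u^\#=|u'|/(1+|u|^2)$ is the spherical derivative.
\item $C$ and $c$ are positive constants which may change from line to line. They are absolute in section 4, and depend only on $n$ in section 5.
\end{itemize}

\section{Model spaces containing given ratios}
Let $E\subseteq\T$ be closed. We write $\cP(E)$ for the set of $\phi\in N$ such that $\overline\phi\in N$ and $\phi$ continues meromorphically across $\T\setminus E$. In particular $\cP(\T)$ consists of the functions with a pseudocontinuation of bounded type, as in \cite{DSS}.

\begin{lem}\label{field}
\begin{enumerate}
\item $\cP(E)$ is a field which is closed under conjugation. Its elements extend to meromorphic functions on $\Ch\setminus E$.
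\item For $\phi\in\cP(E)$ there is an inner function $J$ with $\sigma(J)\subseteq E$ and $J\phi\in N^+$.
\item If $\sigma(\theta)\subseteq E$ then $K^1_\theta\subseteq\cP(E)$.
\end{enumerate}
\end{lem}
\begin{proof}
Clearly $\cP(E)$ is a field. Let $\phi^*\in N$ have boundary values $\overline\phi$. Near a point of $\T\setminus E$ the function $\overline{\phi(1/\overline z)}$ is meromorphic and has the same boundary values as $\phi^*$, so it continues $\phi^*$ by the Lusin--Privalov uniqueness theorem. Hence $\phi^*\in\cP(E)$, and $\overline{\phi^*(1/\overline z)}$ continues $\phi$ to the exterior of the disc.

For the second statement let $\phi\neq0$, and write $\phi=IO/J$ with $O$ outer and $I,J$ coprime inner functions. Near $\zeta\in\T\setminus E$ we have $\phi=(z-\zeta)^k\phi_1$, where $k\in\mathbb{Z}$ and $\phi_1$ is analytic without zeros. So the zeros of $J$ do not accumulate at $\zeta$. Also the weak-$*$ limit of $\log|\phi(r\,\cdot)|\,dm$ as $r\to1$ is absolutely continuous near $\zeta$, so the singular measure of $J$ vanishes near $\zeta$. Thus $\zeta\notin\sigma(J)$.

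Finally, if $f=\theta\overline{zk}$ with $f,k\in H^1$, then $\overline f=zk/\theta\in N$. By Morera's theorem $\theta(z)\overline{k(1/\overline z)}/z$ continues $f$ across $\T\setminus\sigma(\theta)$.
\end{proof}

The next lemma uses the transform of Crofoot \cite{Crofoot}.

\begin{lem}\label{frostman}
For a non-constant inner function $\theta$ there are a Blaschke product $\theta_1$ with $\sigma(\theta_1)=\sigma(\theta)$ and a non-zero $w\in H^\infty$ such that $wK^\infty_\theta\subseteq K^\infty_{\theta_1}$.
\end{lem}
\begin{proof}
By Frostman's theorem $\theta_1=(\theta-a)/(1-\overline a\theta)$ is a Blaschke product for some $a\in\D$, and it continues across the same arcs as $\theta$. If $w=1/(1-\overline a\theta)$ then $\theta_1\overline w=\theta w$ on $\T$. So $\overline z\theta_1\overline{wf}=w\overline z\theta\overline f\in H^\infty$ for $f\in K_\theta^\infty$.
\end{proof}

We can now give our version of the ratio criterion of \cite{OL}.

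\begin{thm}\label{ratio}
Let $E\subseteq\T$ be closed, let $\phi_0=1$ and let $\phi_1,\dots,\phi_k$ be meromorphic in $\D$. The following are equivalent.
\begin{enumerate}
\item $\phi_1,\dots,\phi_k\in\cP(E)$.
\item There are an inner function $\theta$ with $\sigma(\theta)\subseteq E$ and a function $w\neq0$ such that $w\phi_0,\dots,w\phi_k\in K^1_\theta$.
\item There are a Blaschke product $\theta$ with $\sigma(\theta)\subseteq E$ and a function $w\neq0$ such that $w\phi_0,\dots,w\phi_k\in K^\infty_\theta$.
\end{enumerate}
\end{thm}
\begin{proof}
$3\implies2$ is clear and $2\implies1$ follows from Lemma \ref{field}. Assume 1. The function $u=\sum_{j=0}^k\phi_j\overline{\phi_j}$ lies in $\cP(E)$, and so do $\phi_j/u$ and $\overline{\phi_j}/u$. These quotients are bounded on $\T$. Multiplying together the inner functions which Lemma \ref{field} gives for them, we obtain $J$ with $\sigma(J)\subseteq E$ and
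$$J\phi_j/u,\quad J\overline{\phi_j}/u\ \in\ N^+\cap L^\infty=H^\infty .$$
Put $f_j=J\phi_j/u$. Then $J^2\overline{f_j}=J\overline{\phi_j}/u\in H^\infty$, so $f_j\in K^\infty_{zJ^2}$. Lemma \ref{frostman} now gives 3.
\end{proof}

We say that $E$ \textit{carries a solution of exponent $n$} if \eqref{fermat} has a non-trivial solution in $K^1_\theta$ for some $\theta$ with $\sigma(\theta)\subseteq E$. Applying Theorem \ref{ratio} to $f/h$ and $g/h$ gives the following.

\begin{cor}\label{reduction}
A closed set $E$ carries a solution of exponent $n$ if and only if there are non-constant $\phi,\psi\in\cP(E)$ with $\phi^n+\psi^n=1$. In this case the solution can be found in $K^\infty_\theta$ with $\theta$ a Blaschke product and $\sigma(\theta)\subseteq E$, and $[\phi:\psi:1]$ is a non-constant holomorphic map $\Ch\setminus E\to C_n$.
\end{cor}

\begin{rem}
In particular the choice of $p\in[1,\infty]$ makes no difference to $d_n$. As $C_n$ meets every line in a finite set, the three functions in a non-trivial solution are always linearly independent.
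\end{rem}

\section{Solutions of the Fermat equation in $K^\infty_\theta$}
We use the following classical facts. Let $R$ be the interior of a compact bordered Riemann surface $\overline R$ with non-empty border, and let $\widehat R$ be its Schottky double. The universal covering $\pi:\D\to R$ has a finitely generated Fuchsian covering group of the second kind. If $\Lambda\subset\T$ is the limit set of this group, then $\pi$ extends by reflection to a holomorphic map $\Ch\setminus\Lambda\to\widehat R$ which sends $\T\setminus\Lambda$ to the border; see \cite{Abikoff}. The limit set of such a group has Hausdorff dimension less than $1$ \cite{Beardon,Patterson}.

\begin{lem}\label{double}
Let $Z$ be a compact Riemann surface with an antiholomorphic involution $\tau$ which has a fixed point. There are a closed set $\Lambda\subset\T$ with $\dim\Lambda<1$ and a non-constant holomorphic map $\Phi:\Ch\setminus\Lambda\to Z$ such that $\varphi\circ\Phi\in\cP(\Lambda)$ for every meromorphic function $\varphi$ on $Z$. If $Z$ has genus $1$ then $\Lambda$ can be taken to consist of two points.
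\end{lem}
\begin{proof}
The fixed set of $\tau$ is a finite union of disjoint analytic Jordan curves. Cut $Z$ along them and let $R$ be a component of the result. Then $R$ is the interior of a compact bordered surface, and the natural map $\iota:\overline R\to Z$ sends the border into the fixed set. By reflection in $\tau$ it extends to a holomorphic map $\iota:\widehat R\to Z$. With $\pi$ and $\Lambda$ as above, put $\Phi=\iota\circ\pi$.

Remove from $\widehat R$ a point outside $\overline R$. On the resulting open surface $\varphi\circ\iota$ is a quotient of two holomorphic functions \cite[\S26]{Forster}, and these are bounded on $\overline R$. Hence $\varphi\circ\Phi\in N$. The function $\varphi^*=\overline{\varphi\circ\tau}$ is also meromorphic on $Z$, and $\overline{\varphi\circ\Phi}=\varphi^*\circ\Phi$ on $\T\setminus\Lambda$, which has full measure. So $\varphi\circ\Phi\in\cP(\Lambda)$.

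The cut surface is either connected or has two components which are interchanged by $\tau$. If $Z$ has genus $1$ it follows that $R$ has Euler characteristic $0$, so it is an annulus. The covering group is then generated by one hyperbolic transformation, and $\Lambda$ is its pair of fixed points.
\end{proof}

\begin{cor}\label{single}
For every $n\geq3$ there is a closed set $\Lambda_n\subset\T$ with $\dim\Lambda_n<1$ which carries a solution of exponent $n$.
\end{cor}
\begin{proof}
Complex conjugation of the coordinates is an involution of $C_n$ which fixes $[1:0:1]$. Apply Lemma \ref{double} to $X_0/X_2$ and $X_1/X_2$, and then use Corollary \ref{reduction}.
\end{proof}

This already answers the first form of Dyakonov's question. The next theorem answers the second.

\begin{thm}\label{all}
There is a Blaschke product $\theta$ with $m(\sigma(\theta))=0$ such that $K^\infty_\theta$ contains a non-trivial solution of \eqref{fermat} for every $n\geq3$. If $E\subseteq\T$ is any closed set with $m(E)>0$, there is also a Blaschke product with this property and with $\sigma(\theta)=E$.
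\end{thm}
\begin{proof}
For each $n$ take an inner function $B_n$ with $\sigma(B_n)\subseteq\Lambda_n$ and a non-trivial solution of exponent $n$ in $\cK(B_n)$. The definition of $\cK$ is conformally invariant, so we may move these objects to the upper half-plane by a M\"obius map. As $\Lambda_n\neq\T$, we can choose the map so that $\Lambda_n$ becomes a compact subset of $(-\infty,0)$. We normalise $B_n$ by $B_n(0)=1$.

Choose $\varepsilon_n>0$ so small that the disc $|w|\leq n$ misses $\varepsilon_n^{-1}\Lambda_n$, and that on this disc $B_n(\varepsilon_nw)$ is analytic with $|B_n(\varepsilon_nw)-1|\leq2^{-n}$. Put
$$\Theta(w)=\prod_{n\geq3}B_n(\varepsilon_nw),\qquad \Lambda=\{\infty\}\cup\bigcup_{n\geq3}\varepsilon_n^{-1}\Lambda_n .$$
The set $\Lambda$ is closed, has measure zero and misses $[0,\infty)$. The product converges, is bounded by $1$ in the half-plane, and is analytic and unimodular on $\R\setminus\Lambda$. So $\Theta$ is inner. The same is true when one factor is omitted, so each factor divides $\Theta$. Hence $\cK(\Theta)$ contains a non-trivial solution for every $n$. Returning to the disc, where $\cK(\Theta)=K^\infty_{z\Theta}$, and applying Lemma \ref{frostman} proves the first statement.

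For the second, choose a closed set $E_1\subseteq E$ with $0<m(E_1)<1$ and let
$$q(z)=\exp\Big(i\pi\int_{E_1}\frac{\zeta+z}{\zeta-z}\,dm(\zeta)\Big).$$
The argument of $q$ is $\pi$ times the harmonic measure of $E_1$. So $q$ is a non-constant map of $\D$ into the upper half-plane with real boundary values almost everywhere. It is analytic across $\T\setminus E_1$ and positive there. Composition with such a map respects boundary values \cite{Ryff}, so $\Theta\circ q$ is inner and $f\circ q\in\cK(\Theta\circ q)$ for all $f\in\cK(\Theta)$. Non-trivial solutions stay non-trivial since $q$ is an open map. As $\Theta$ is analytic on $(0,\infty)$, we have $\sigma(\Theta\circ q)\subseteq E_1$. We now apply Lemma \ref{frostman} to $z\cdot(\Theta\circ q)$, and multiply the resulting Blaschke product by one whose zeros accumulate exactly on $E$. This only enlarges the model space.
\end{proof}

\begin{rem}
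The same proof works for any countable family of irreducible projective curves. Let $X$ be the normalisation of such a curve, $X^*$ its conjugate surface and $\varphi$ a non-constant meromorphic function on $X$. The curve $\{(a,b)\in X\times X^*:\varphi(a)=\overline{\varphi(b)}\}$ has the antiholomorphic involution $(a,b)\mapsto(b,a)$. Any point $(a,a)$ with $\varphi(a)\in\R$ and $d\varphi(a)\neq0$ is a smooth fixed point. The normalisation of the component through it maps onto $X$ and satisfies the hypothesis of Lemma \ref{double}.
\end{rem}

\subsection{Solutions when $n=3$}
The cubic behaves differently from all higher exponents. This case is elementary, and we include it for completeness without claiming it as new.

\begin{prop}\label{cubic}
A closed set $E\subseteq\T$ carries a solution of exponent $3$ if and only if it has at least two points.
\end{prop}
\begin{proof}
By Lemma \ref{double} some pair of points carries a solution, and an automorphism of $\D$ moves this pair to any other.

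Conversely let $E\subseteq\{\zeta\}$, and let $\phi,\psi\in\cP(E)$ satisfy $\phi^3+\psi^3=1$. Since $\Ch\setminus\{\zeta\}$ is simply connected and $C_3$ is a torus, $\phi=P\circ W$ with $P$ a non-constant elliptic function and $W$ holomorphic on $\Ch\setminus\{\zeta\}$. Write $(P^\#)^2=c+\Delta\beta$, where $c>0$ is the mean value and $\beta$ is smooth and doubly periodic. Then
$$(\phi^\#)^2=c|W'|^2+\Delta(\beta\circ W).$$
Integrate this against $\log^+(r/|z|)$ for $r<1$. The left side gives a multiple of the Ahlfors--Shimizu characteristic of $\phi$, which is bounded. The last term is bounded by Green's formula, because $\beta$ is bounded. So $\int_\D|W'|^2\log(1/|z|)\,dA<\infty$, which means $W\in H^2$. In the same way $\overline{W(1/\overline z)}\in H^2$. Hence $W\in H^2\cap\overline{H^2}$ is constant, and so is $\phi$.
\end{proof}

\section{The Fermat equation for large exponents}
By Corollary \ref{reduction}, to rule out solutions it is enough to show that every holomorphic map $\Phi:\Ch\setminus E\to C_n$ is constant. A M\"obius map takes a proper closed subset of $\T$ to a compact subset of $\R$ of the same dimension. So in this section and the next $E\subset\R$ is compact, and we write $z=x+iy$.

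Suppose that $\mathcal{H}^s(E)=0$, where $0<s<1$, and let $0<\eta<1$. We can cover $E$ by finitely many open intervals $I_j$ with $\sum|I_j|^s<\eta$. As $(a+b)^s\leq a^s+b^s$, we may merge intervals until their closures are disjoint. For $t>0$ put
$$U=\bigcup_jI_j,\qquad U_t=\bigcup_{|I_j|\geq t}I_j,\qquad V_t=U\setminus U_t,$$
and let $\nu(t)$ be the number of intervals in $U_t$. All our error terms will be controlled by
$$e(t)=\sum_{|I_j|\geq t}\Big(1+\log\frac{|I_j|}{t}\Big)+\frac{|V_t|}{t}\ \geq\ \nu(t)+\frac{|V_t|}{t}.$$
Integrating term by term gives
\begin{equation}\label{error}
\int_0^\infty e(t)t^{s-1}\,dt\leq\Big(\frac1s+\frac1{s^2}+\frac1{1-s}\Big)\eta .
\end{equation}
We also note that the set $\{x+iy:y\neq0,\ x\notin U_{|y|}\}$ is at a positive distance from $E$ and contains $\{|y|>1\}$.

Our first lemma says that for large $n$ a holomorphic disc in $C_n$ stays in one affine chart almost up to its boundary. It rests on the Montel--Valiron theorem (see \cite{Bergweiler}): the meromorphic functions in $\D$ whose zeros, $1$-points and poles all have multiplicity at least $4$ form a normal family. By Marty's criterion, all such functions satisfy $(1-|z|)u^\#(z)\leq C$.

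\begin{lem}\label{chart}
There is an absolute constant $A\geq1$ with the following property. Let $0<r<1$, let $n\geq4$ satisfy $n>2(1-r)^{-A}$, and let $[F_0:F_1:F_2]:\D\to C_n$ be holomorphic. Then there are at least two indices $l$ such that $|F_k/F_l|\leq2$ on $|z|\leq r$ for all $k$.
\end{lem}
\begin{proof}
Take the $F_k$ without common zeros. By the equation of $C_n$, at least two indices $l$ satisfy $|F_l(0)|^n\geq\frac12\max_k|F_k(0)|^n$. Fix such an $l$, and let $\phi=F_k/F_l$ with $k\neq l$. Then $|\phi(0)|\leq2^{1/n}\leq1+1/n$, and we may assume that $\phi$ is not constant. We have $\pm\phi^n\pm\psi^n=1$, where $\psi$ is the other ratio. So there are $n$ equally spaced points of $\T$ which $\phi$ takes only with multiplicity at least $n$.

Suppose $1\leq|\phi(z_1)|\leq2$, and put $\delta=|\phi(z_1)|-1+1/n$. As $1/n\leq\delta\leq2$, we can choose three of these $n$ points within $C\delta$ of $\phi(z_1)$ and at mutual distances at least $c\delta$. Let $T$ be the M\"obius map sending them to $0,1,\infty$. The map $w\mapsto T(\phi(z_1)+\delta w)$ lies in a fixed compact set of M\"obius maps, so $T^\#(\phi(z_1))\geq c/\delta$. The Montel--Valiron theorem applies to $T\circ\phi$, and gives
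$$|\phi'(z_1)|\leq\frac{A}{1-|z_1|}\Big(|\phi(z_1)|-1+\frac1n\Big)$$
for an absolute constant $A\geq1$.

Now fix $\zeta\in\T$ and let $\delta(t)=\max(|\phi(t\zeta)|,1)-1+1/n$. Then $\delta(0)\leq2/n$, and $\delta'\leq A\delta/(1-t)$ almost everywhere for as long as $|\phi(t\zeta)|\leq2$. During this time $\delta(t)\leq\frac2n(1-t)^{-A}$, which is less than $1$ for $t\leq r$. So $|\phi(t\zeta)|$ cannot reach $2$ when $t\leq r$.
\end{proof}

On $\mathbb{P}^2$ we use the chordal distance $d([X],[Y])=|X\wedge Y|/(|X||Y|)\leq1$. For a holomorphic map $\Phi=[F]:\Ch\setminus E\to C_n$ we put
$$\rho=\frac{|F\wedge F'|}{|F|^2},\qquad D(x,t)=d\big(\Phi(x+it),\Phi(x-it)\big).$$
Thus $\rho$ is the length density of $\Phi$, and $\rho=O(|z|^{-2})$ at infinity. On the part of an affine chart where both coordinates have modulus at most $2$, the distance $d$ is comparable to Euclidean distance with absolute constants. Let $B=5A+1$.

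\begin{lem}\label{local}
Let $M\geq4$ and $n\geq M^B$. Then $\rho(x+iy)\leq C/|y|$, and for all $x_0\in\R$ and $t>0$,
$$\rho(x_0\pm it)\leq\frac{C}{M^2t^2}\iint_{S}\rho\,dA+C\int_{|x-x_0|\leq Mt}\frac{D(x,t/M)}{(x-x_0)^2+t^2}\,dx,$$
where $S=\{|x-x_0|\leq Mt,\ t/M\leq|y|\leq2Mt\}$.
\end{lem}
\begin{proof}
The first bound follows from Cauchy's estimate and Lemma \ref{chart}, applied with $r=1/2$ in the disc of centre $x+iy$ and radius $|y|$.

The upper half of $S$ lies in a pseudohyperbolic disc of the upper half-plane with centre $x_0+it$ and radius $r$, where $1-r=1/(5M^3)$. The same holds for the lower half. As $n>2(5M^3)^A$, Lemma \ref{chart} gives two admissible indices for each half, and one of the three indices must be admissible for both. So in one affine chart $\Phi$ is given near $S$ by a holomorphic function $G$ with values in $\C^2$, whose coordinates are bounded by $2$ on $S$.

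On the square $Q$ with centre $x_0$ and side $2Mt$ define
$$H(\zeta)=G(\zeta\pm it/M)\quad\text{for }\pm\operatorname{Im}\zeta>0 .$$
The jump of $H$ across $\R$ is $\beta(x)=G(x+it/M)-G(x-it/M)$, so $|\beta(x)|\leq CD(x,t/M)$. Let $\chi$ be smooth, supported in the interior of $Q$ and equal to $1$ on the concentric square of half the size, with $0\leq\chi\leq1$ and $|\nabla\chi|\leq C/(Mt)$. Put $\zeta_0=x_0\pm i(1-1/M)t$. Applying the Cauchy--Green formula to $\chi H'$ in each half of $Q$ and adding, we get
$$G'(x_0\pm it)=H'(\zeta_0)=\frac1{2\pi i}\int_\R\frac{\chi(x)\beta'(x)}{x-\zeta_0}\,dx-\frac1\pi\iint_Q\frac{H'\,\overline\partial\chi}{\zeta-\zeta_0}\,dA .$$
In the first integral we integrate by parts. The derivative of $\chi(x)/(x-\zeta_0)$ is at most $C|x-\zeta_0|^{-2}$ in modulus, and $|\operatorname{Im}\zeta_0|\geq3t/4$. In the second integral $|\zeta-\zeta_0|\geq Mt/4$ on the support of $\overline\partial\chi$. As $|G'|$ is comparable to $\rho$ on $S$, the result follows.
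\end{proof}

\begin{thm}\label{large}
For all sufficiently large $n$ the following holds with
$$s=1-B\,\frac{\log\log n}{\log n}.$$
If $E\subset\R$ is compact and $\mathcal{H}^s(E)=0$, then every holomorphic map $\Phi:\Ch\setminus E\to C_n$ is constant.
\end{thm}
\begin{proof}
Let $M=n^{1/B}$. We may assume that $M\geq4$ and $1/2\leq s<1$. Take a cover of $E$ as above and put
$$L(t)=\int_{\R\setminus U_t}\big(\rho(x+it)+\rho(x-it)\big)\,dx,\qquad \cJ=\int_0^\infty L(t)t^{s-1}\,dt .$$
The points involved stay away from $E$, so $L$ is bounded, and $L(t)=O(1/t)$ as $t\to\infty$. Hence $\cJ<\infty$. We claim that
\begin{equation}\label{length}
L(t)\leq\frac{C}{Mt}\int_0^{2Mt}L(y)\,dy+\frac Ct\int_0^{t/M}L(y)\,dy+CMe(t).
\end{equation}

The points $x_0\notin U_t$ within distance $Mt$ of $U_t$ form a set of measure at most $2Mt\nu(t)$. Since $\rho\leq C/t$, they contribute at most $CM\nu(t)$ to $L(t)$. For the other points the interval $[x_0-Mt,x_0+Mt]$ misses $U_t$. Integrating the estimate of Lemma \ref{local} over them and using Fubini's theorem, we see that they contribute at most
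$$\frac{C}{Mt}\int_{t/M}^{2Mt}\int_{\R\setminus U_t}\big(\rho(x+iy)+\rho(x-iy)\big)\,dx\,dy+\frac Ct\int_{\R\setminus U_t}D(x,t/M)\,dx .$$
Now $\R\setminus U_t$ is the union of $V_t$ and $\R\setminus U$. On $V_t$ we use the bounds $\rho\leq CM/t$ and $D\leq1$, which give a total of at most $CM|V_t|/t$. The set $\R\setminus U$ is contained in every $\R\setminus U_y$, and for $x$ in this set $\Phi$ is holomorphic on the whole vertical line through $x$. There
$$D(x,t/M)\leq\int_{-t/M}^{t/M}\rho(x+iy)\,dy .$$
So $\R\setminus U$ gives the first two terms of \eqref{length}, and the claim is proved.

For $a>0$ we have $\int_0^\infty t^{s-2}\int_0^{at}L(y)\,dy\,dt=a^{1-s}\cJ/(1-s)$. Multiplying \eqref{length} by $t^{s-1}$, integrating and using \eqref{error} therefore gives
$$\cJ\leq\frac{C}{1-s}\big(M^{-s}+M^{s-1}\big)\cJ+C_n'\eta,$$
where $C_n'$ depends only on $n$. Since $M^{-s}\leq M^{s-1}=1/\log n$, the coefficient of $\cJ$ on the right is at most $C/\log\log n$. For large $n$ this is at most $1/2$, and as $\cJ$ is finite we obtain
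$$\iint_{|y|>1}\rho\,|y|^{s-1}\,dA\leq\cJ\leq2C_n'\eta .$$
Letting $\eta\to0$ shows that $\rho=0$ for $|y|>1$. So $\Phi$ is constant.
\end{proof}

\section{The Fermat equation for a fixed exponent $n\geq4$}
For small $n$ we cannot remain in one chart, and we use hyperbolic area instead. When $n\geq4$ the curve $C_n$ is covered by the half-plane $\mathbb{H}=\{w=u+iv:v>0\}$ with the metric $|dw|/v$. The form $\alpha=du/v$ is a primitive of the area form.

\begin{lem}\label{alpha}
Let $\gamma$ be a piecewise smooth path in $\mathbb{H}$ of hyperbolic length $\ell$, and let $g$ be an automorphism of $\mathbb{H}$.
\begin{enumerate}
\item $|\int_\gamma\alpha|\leq\ell$.
\item $|\int_{g\circ\gamma}\alpha-\int_\gamma\alpha|\leq2\pi$, and the two integrals are equal if $\gamma$ is closed.
\item If $\gamma$ is closed and $\ell\leq1$ then $|\int_\gamma\alpha|\leq\ell^2$.
\end{enumerate}
\end{lem}
\begin{proof}
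The first statement is clear. If $g(w)=(a_1w+a_2)/(a_3w+a_4)$ with real coefficients and determinant $1$, a computation gives $g^*\alpha-\alpha=2\,d\arg(a_3w+a_4)$. This argument varies in an interval of length at most $\pi$, which proves the second statement. For the third we may therefore assume that $\gamma$ passes through $i$. Then $|1-v|\leq e^{\ell/2}-1\leq\ell$ on $\gamma$, and $\int_\gamma\alpha=\int_\gamma(1-v)\alpha$ because $\int_\gamma du=0$.
\end{proof}

Fix $\ell_0\in(0,1]$ such that every loop in $C_n$ of hyperbolic length less than $\ell_0$ is contractible. Let $\lambda$ be the hyperbolic length density of a holomorphic map $\Phi:\Ch\setminus E\to C_n$. Then $\lambda=O(|z|^{-2})$ at infinity, and $\lambda(x+iy)\leq1/|y|$ by the Schwarz--Pick lemma. For a cover of $E$ as in section 4 we put
$$a(t)=\int_{\R\setminus U_t}\big(\lambda(x+it)^2+\lambda(x-it)^2\big)\,dx .$$
The next lemma bounds the area accumulated above height $t$ by what happens at and below height $t$.

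\begin{lem}\label{area}
For every $t>0$,
$$\int_t^\infty a(y)\,dy\leq C\Big(t\,a(t)+t^{-1/2}\int_0^ta(y)y^{1/2}\,dy+e(t)\Big).$$
\end{lem}
\begin{proof}
Let $\Psi_\pm$ be lifts to $\mathbb{H}$ of $\Phi$ on the upper and lower half-planes. Each extends holomorphically to a neighbourhood of $\infty$. Put $\gamma_\pm(x)=\Psi_\pm(x\pm it)$. These curves close up at $x=\infty$, and the form $\omega=\gamma_+^*\alpha-\gamma_-^*\alpha$ on $\R$ satisfies $|\omega|\leq(2/t)\,dx$.

The left side of our inequality is the area of $\Phi$ over the region $\{|y|>t,\ x\notin U_{|y|}\}$. The boundary of the upper half of this region follows the line $y=t$, except that it passes around each $I_j\subseteq U_t$ at height $|I_j|$. The image of this detour has length at most $1+2\log(|I_j|/t)$. The lower half is symmetric. So Stokes' theorem and Lemma \ref{alpha} give
\begin{equation}\label{stokes}
\int_t^\infty a(y)\,dy\leq\Big|\int_{\R\setminus U_t}\omega\Big|+4e(t).
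\end{equation}

Fix $\xi\in[0,t]$ and let $x_k=\xi+kt$ for $k\in\mathbb{Z}$. Call $k$ \textit{free} if $[x_k,x_{k+1}]$ misses $U_t$. For free $k$ let $\ell_k$ be the length of the image under $\Phi$ of the boundary of the rectangle $[x_k,x_{k+1}]\times[-t,t]$, with $\ell_k=\infty$ if $x_k$ or $x_{k+1}$ lies in $U$. Call a free index \textit{good} if $\ell_k<\ell_0$, and let $b$ be the number of free indices which are not good. This is finite since $\ell_k\to0$ as $|k|\to\infty$. The part of $\R\setminus U_t$ not covered by the good intervals has measure at most $(2\nu(t)+b)t$, so it contributes at most $4\nu(t)+2b$ to the integral of $\omega$.

The good indices fall into at most $b+\nu(t)+1$ maximal runs of consecutive integers. Consider one run, and let $Y$ be the union of its intervals. The boundary of each of its rectangles is mapped to a contractible loop, so $\Phi$ lifts to $\mathbb{H}$ on the union of these boundaries. We choose the lift which equals $\gamma_+$ along the top. Along the bottom it equals $g\circ\gamma_-$ for some deck transformation $g$. Add the integrals of $\alpha$ around the lifted rectangles. The interior vertical sides cancel, and each outer vertical side has length less than $1$. All three parts of Lemma \ref{alpha} now give
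$$\Big|\int_Y\omega\Big|\leq\sum_{k\text{ in the run}}\ell_k^2+2+2\pi .$$
For an unbounded run this follows by taking limits. If $b+\nu(t)=0$ then $Y=\R$ and the term $2+2\pi$ can be omitted, because the outer sides have length tending to $0$ and $\gamma_-$ is closed. Otherwise there are at most $2(b+\nu(t))$ runs. In both cases, as each of the $b$ exceptional indices has $\ell_k\geq\ell_0$, we obtain
\begin{equation}\label{runs}
\Big|\int_{\R\setminus U_t}\omega\Big|\leq C\sum_{k\text{ free}}\min(1,\ell_k^2)+C\nu(t).
\end{equation}

It remains to average over $\xi$. Write $\ell_k=\mu_k+\ell(x_k)+\ell(x_{k+1})$, where $\mu_k$ comes from the two horizontal sides, $\ell(x)=\int_{-t}^t\lambda(x+iy)\,dy$ for $x\notin U$, and $\ell(x)=\infty$ for $x\in U$. The Cauchy--Schwarz inequality gives
$$\sum_{k\text{ free}}\mu_k^2\leq2t\,a(t),\qquad \ell(x)^2\leq4t^{1/2}\int_{-t}^t\lambda(x+iy)^2|y|^{1/2}\,dy\quad(x\notin U).$$
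The mean over $\xi\in[0,t]$ of $\sum_{x_k\notin U_t}\min(1,\ell(x_k)^2)$ is therefore
$$\frac1t\int_{\R\setminus U_t}\min(1,\ell(x)^2)\,dx\leq\frac{|V_t|}t+4t^{-1/2}\int_0^ta(y)y^{1/2}\,dy .$$
Inserting these bounds in \eqref{runs} and \eqref{stokes} completes the proof.
\end{proof}

\begin{thm}\label{small}
For every $n\geq4$ there is an $s>0$ such that, if $E\subset\R$ is compact and $\mathcal{H}^s(E)=0$, then every holomorphic map $\Phi:\Ch\setminus E\to C_n$ is constant.
\end{thm}
\begin{proof}
Let $C_0$ be the constant in Lemma \ref{area}, and take $s=\min(1/4,1/(10C_0))$. The function $a$ is bounded and $a(t)=O(t^{-3})$ as $t\to\infty$, so $\cJ=\int_0^\infty a(y)y^s\,dy$ is finite. Multiply the inequality of Lemma \ref{area} by $t^{s-1}$ and integrate. By Fubini's theorem and \eqref{error},
$$\frac{\cJ}{s}\leq C_0\Big(1+\frac1{1/2-s}\Big)\cJ+C\eta\leq\frac{\cJ}{2s}+C\eta .$$
Hence $\iint_{|y|>1}\lambda^2|y|^s\,dA\leq\cJ\leq C\eta$. As $\eta$ is arbitrary, $\Phi$ is constant.
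\end{proof}

\begin{rem}
Only the compactness and hyperbolicity of $C_n$ were used. Theorem \ref{small} holds for every compact Riemann surface of genus at least $2$, with $s$ depending only on the length of its shortest closed geodesic.
\end{rem}

We finish by putting our results together. Recall that $d_n$ is the infimum of the dimensions of the closed sets which carry a solution of exponent $n$.

\begin{thm}\label{final}
We have $d_3=0$, $\ 0<d_n<1$ for all $n\geq4$, and
$$1-d_n=O\Big(\frac{\log\log n}{\log n}\Big).$$
Moreover the following hold for every $1\leq p\leq\infty$.
\begin{enumerate}
\item There is an absolute constant $\delta>0$ such that, if $\dim\sigma(\theta)<\delta$, then \eqref{fermat} has only trivial solutions in $K^p_\theta$ for all $n\geq4$.
\item If $\dim\sigma(\theta)<1$, then \eqref{fermat} has only trivial solutions in $K^p_\theta$ for all $n$ beyond a bound which depends only on $\dim\sigma(\theta)$.
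\item There is a Blaschke product $\theta$ with $\dim\sigma(\theta)=1$ and $m(\sigma(\theta))=0$ such that \eqref{fermat} has a non-trivial solution in $K^p_\theta$ for every $n\geq3$.
\end{enumerate}
\end{thm}
\begin{proof}
Proposition \ref{cubic} gives $d_3=0$, and Corollary \ref{single} gives $d_n<1$. By Corollary \ref{reduction}, Theorem \ref{small} gives $d_n>0$ for $n\geq4$, and Theorem \ref{large} gives the bound on $1-d_n$. In particular $d_n\to1$. This proves the second statement, and also the first with $\delta=\inf_{n\geq4}d_n>0$. The third is Theorem \ref{all}, where the dimension must equal $1$ by the second statement.
\end{proof}

\begin{rem}
We have not found the exact value of $d_n$ for any $n\geq4$, and we do not claim that the above rate of convergence is the best possible.
\end{rem}

\end{document}
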